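# No Lavrentiev gap for scalar autonomous functionals with Borel integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\mathbb R^N\to\mathbb R\cup\{+\infty\}$ be an arbitrary Borel function. We prove that the Dirichlet problem for $\int_\Omega f(\nabla u)$ has no Lavrentiev gap as soon as one Lipschitz competitor has finite energy. For $f\ge0$ we also compute the relaxed functional. The approximation theorem extends to Borel integrands $f(u,\nabla u)$ under a weak boundedness condition. This gives a multidimensional scalar version of the theorem of Alberti and Serra Cassano.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^N$ is a bounded open set such that, for some $c_0>0$,
$$|B_r(a)\setminus\overline\Omega|\ge c_0r^N\qquad(a\in\partial\Omega,\ 0<r\le1).\tag{D}$$
Every Lipschitz domain satisfies (D), and (D) implies $|\partial\Omega|=0$.

Fix a Lipschitz function $\varphi:\mathbb R^N\to\mathbb R$. Put $W^{1,1}_\varphi=\varphi+W_0^{1,1}(\Omega)$, and let $\mathrm{Lip}_\varphi\subset W^{1,1}_\varphi$ consist of the Lipschitz functions equal to $\varphi$ on $\partial\Omega$. Elements of these classes are extended by $\varphi$ outside $\Omega$.

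For a Borel function $f:\mathbb R\times\mathbb R^N\to\mathbb R\cup\{+\infty\}$, write
$$F(u)=\int_\Omega f(u,\nabla u)\,dx .$$
We say that $u$ has *finite energy* if $f(u,\nabla u)\in L^1(\Omega)$. We say that *there is no gap* if, for every $p\in[1,\infty)$ and every $u\in W^{1,1}_\varphi\cap W^{1,p}(\Omega)$ of finite energy, there are $u_n\in\mathrm{Lip}_\varphi$ with
$$u_n\to u\ \text{ in }W^{1,p}(\Omega),\qquad f(u_n,\nabla u_n)\to f(u,\nabla u)\ \text{ in }L^1(\Omega).$$

### Previous results

Bertin and Treu [5, Theorems 4.3 and 4.4] consider Borel integrands $f=f(\xi)$ on Lipschitz domains. Writing $f^{**}$ for the lower semicontinuous convex envelope, they assume that:

1. $f$ is superlinear;
2. every value of $f^{**}$ is attained by a finite convex combination of values of $f$;
3. every ball lies in a simplex at whose vertices $f=f^{**}<\infty$.

They prove that each $u\in W^{1,1}_\varphi$ is a weak limit of functions $u_n\in\mathrm{Lip}_\varphi$ with $F(u_n)\to\int_\Omega f^{**}(\nabla u)$. Hence the Lipschitz and Sobolev infima agree.

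The other closest results are the following.

- Bousquet [7] excludes the gap for continuous $f(t,\xi)\ge0$ that are convex in $\xi$. Non-autonomous extensions, still convex in $\xi$, are in [6].
- Bertin [3] and Bertin and Huguet [4] prove relaxation results for non-convex integrands. In the autonomous case these integrands are finite, locally bounded and continuous in $t$. Strong approximation is obtained in [4] under further hypotheses, such as $F(u)=\int f^{**}(u,\nabla u)$, or domination by a convex integrand for which $u$ has finite energy.
- Bousquet, Mariconda and Treu [9] treat every continuous $f(t,\xi)$, with more general domains and data. Their approximating functions are bounded, rather than Lipschitz.
- Extended-valued integrands are also treated in [10], assuming among other things a convex effective domain, and in [16], assuming convexity.
- In one independent variable and without endpoint constraints, Alberti and Serra Cassano [2] exclude the gap for Borel $f\ge0$ such that, for every $R$, $f$ is bounded on $\{|t|\le R\}\times B_r$ for some $r>0$.

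### New results

**Theorem 1.** *Let $f:\mathbb R^N\to\mathbb R\cup\{+\infty\}$ be Borel. If some element of $\mathrm{Lip}_\varphi$ has finite energy, then there is no gap.*

The hypothesis is clearly necessary whenever a Sobolev competitor of finite energy exists. In particular, for every Borel $f(\xi)\ge0$,
$$\inf_{\mathrm{Lip}_\varphi}F=\inf_{W^{1,1}_\varphi}F\qquad\text{or}\qquad\inf_{\mathrm{Lip}_\varphi}F=+\infty .$$

**Theorem 2.** *Let $f:\mathbb R^N\to[0,+\infty]$ be Borel, and suppose that some element of $\mathrm{Lip}_\varphi$ has finite energy. Let $\Omega_*$ be the open set of points at which two finite-energy elements of $\mathrm{Lip}_\varphi$ differ. Put*
$$\overline F(u)=\int_{\Omega_*}f^{**}(\nabla u)+\int_{\Omega\setminus\Omega_*}f(\nabla u).$$
*For every $u\in W^{1,1}_\varphi$ the following hold.*

*(a) If $u_n\in W^{1,1}_\varphi$ and $u_n\to u$ in $L^1$, then $\liminf F(u_n)\ge\overline F(u)$.*

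*(b) There are $u_n\in\mathrm{Lip}_\varphi$ with $u_n\to u$ in $L^1$ and $F(u_n)\to\overline F(u)$. If $f$ is superlinear, one can also require $u_n\rightharpoonup u$ in $W^{1,1}$.*

*If $\operatorname{co}\operatorname{dom}f=\mathbb R^N$, then a finite-energy element of $\mathrm{Lip}_\varphi$ always exists, and $\Omega_*=\Omega$.*

Assumption 3 above implies $\operatorname{co}\operatorname{dom}f=\mathbb R^N$. So Theorem 2 contains the main theorems of [5], after adding a constant to $f$.

For integrands depending on $u$ we use the following condition, which is weaker than that of [2].

**(H)** For every $R>0$ there is a finite set $Z\subset\mathbb R^N$ such that $0\in\operatorname{int}\operatorname{co}Z$ and $f$ is bounded on $[-R,R]\times Z$.

**Theorem 3.** *Let $f:\mathbb R\times\mathbb R^N\to\mathbb R\cup\{+\infty\}$ be Borel and satisfy (H). Suppose that some Lipschitz function equal to $\varphi$ on $\partial\Omega$ has finite energy on a neighbourhood of $\overline\Omega$. Then there is no gap.*

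*In particular, if $f$ is Borel and bounded on bounded sets, there is no gap for any Lipschitz $\varphi$.*

No continuity, convexity, sign or growth condition is imposed. To my knowledge, the last assertion is new even for continuous non-convex $f$ when $N\ge2$. Section 7 gives examples showing the role of the hypotheses. I do not know whether finite energy on $\Omega$ alone would suffice in Theorem 3.

### Method

We replace $u$ by a quantile of its local distribution of values. This is a form of Bousquet's idea [7] of regularizing the subgraph of $u$ and selecting a level set. Here we add to the distribution a small measure adapted to $u$. The gradient of the quantile then becomes an average, with room to spare, of *bounded* gradients of $u$ taken *at the same level*.

Proposition 3.1 realizes such averages by actual gradients, although $f$ is only Borel. The boundary values are then restored using a low and a high quantile, by minima and maxima alone.

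Lemmas 2.1–2.3 are versions of classical constructions [11, 13, 14, 18], also used in [5]. Lemma 2.4 is in the spirit of [1], and the slowing down in Section 3 is modelled on [2]. Barriers with finitely many slopes also appear in [8].

## 2. Elementary constructions

We use the standard facts that, for Sobolev functions, $\nabla u=\nabla v$ a.e. on $\{u=v\}$, and $\nabla u=0$ a.e. on the preimage of a null set. We also use the chain rule $\nabla(\beta\circ u)=\beta'(u)\nabla u$ for Lipschitz $\beta$.

Let $w$ be Lipschitz on $\mathbb R^N$ and let $U$ be bounded and open. A *modification of $w$ in $U$ of size $\varepsilon$* is a Lipschitz function $v$ with $v=w$ outside $U$ and $|v-w|\le\varepsilon$. It satisfies
$$\int_U\nabla v=\int_U\nabla w.\tag{2.1}$$
Modifications in countably many disjoint open subsets of $U$, with a common Lipschitz bound, can be made simultaneously.

**Lemma 2.1.** *Let $\xi_1,\dots,\xi_k$ affinely span $\mathbb R^N$, with repetitions allowed. Let $\xi=\sum\alpha_i\xi_i$, where $\alpha_i>0$ and $\sum\alpha_i=1$. Suppose $\nabla w=\xi$ on a bounded open set $P$. Then $w$ has arbitrarily small modifications $v$ in $P$ such that $\nabla v=\xi_i$ on disjoint open sets $P_i\subset P$ with $|P_i|=\alpha_i|P|$.*

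*Proof.* First let $k=N+1$. The function
$$\psi(x)=\min\{0,\ \max_i(\xi_i-\xi)\cdot x-1\}$$
is supported in a compact simplex $S$. Fill almost all of $P$ with small disjoint copies $x_n+\varrho_nS$, and add $\varrho_n\psi((x-x_n)/\varrho_n)$ to $w$ on each. The volume fractions are determined by (2.1) and affine independence.

Next suppose that $\xi$ is *generic*, meaning that it lies in the affine hull of no $N$ of the $\xi_i$. Consider the polytope of probability vectors $\lambda$ with $\sum\lambda_i\xi_i=\xi$. Each vertex is supported on affinely independent points, and by genericity on exactly $N+1$ of them. Write $\alpha$ as a convex combination of vertices. Cut $P$ by parallel hyperplanes into pieces with the corresponding volume fractions, and apply the first case in each piece.

In general, choose a linear map $T:\mathbb R^N\to\mathbb R^k$ with $\sum_i(T\zeta)_i=0$ and $\sum_i(T\zeta)_i\xi_i=\zeta$. Choose a simplex with generic vertices $\zeta_j$ that contains $\xi$ in its interior, so small that all entries of $\alpha+T(\zeta_j-\xi)$ are positive. Apply the first case to obtain the slopes $\zeta_j$. Then apply the generic case with the weights $\alpha+T(\zeta_j-\xi)$. By linearity, the total fractions are the $\alpha_i$. ∎

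Let $Q=[-1,1]^N$ and $Q_\varrho(x)=x+\varrho Q$. Given $w$, $U$ and $\Lambda$, a *patch* on $Q_\varrho(x)\subset U$ is a $\Lambda$-Lipschitz function $v$ on this cube such that $v>w$ on its boundary and $v\le w$ on $Q_{\varrho/2}(x)$. Its *active set* is the compact set $E=\{v\le w\}$.

**Lemma 2.2.** *Suppose that, for a.e. $x\in U$, patches are given on arbitrarily small cubes centred at $x$, all with the same $\Lambda$. Then $w$ has arbitrarily small modifications $\tilde w$ in $U$ with the following property. There are countably many of the given patches $v_n$ whose active sets $E_n$ are disjoint and cover almost all of $U$, and $\tilde w=v_n$ on $E_n$.*

*Proof.* Discard the patches with $\varrho>\varepsilon$. Since $Q_{\varrho/2}(x)\subset E\subset Q_\varrho(x)$, Vitali's theorem for regular families of closed sets [17, Chapter IV, §3] supplies the $E_n$. Let $w_n=\min\{w,v_n\}$ on the $n$-th cube and $w_n=w$ elsewhere. These functions have a common Lipschitz bound, and $|w_n-w|\le C\varepsilon$. Take $\tilde w=\inf_nw_n$. ∎

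Our patches will be built as follows. Let $w$ be differentiable at $x_0\in U$, and put $t_0=w(x_0)$ and $\xi_0=\nabla w(x_0)$. For $0<\eta<1/4$, let
$$b_0(y)=\xi_0\cdot y+\eta(|y|_\infty-1+\eta).$$
This function is piecewise affine, with slopes $\xi_0\pm\eta\mathbf e_j$. Suppose that $b$ is $\Lambda$-Lipschitz on $Q$ and $|b-b_0|\le\eta^2/2$ there. By differentiability,
$$v(x)=t_0+\varrho\,b\big((x-x_0)/\varrho\big)\tag{2.2}$$
is a patch with $E\supset Q_{(1-2\eta)\varrho}(x_0)$, provided $\varrho$ is below a threshold that does not depend on $b$.

**Lemma 2.3.** *Let $Z$ be finite and suppose $\nabla w\in\operatorname{int}\operatorname{co}Z$ a.e. in $U$. Then $w$ has arbitrarily small modifications in $U$ whose gradients lie in $Z$ a.e. in $U$.*

*Proof.* For a.e. $x_0$ and small $\eta$, the slopes of $b_0$ lie in $\operatorname{int}\operatorname{co}Z$. They are therefore convex combinations of all the points of $Z$ with positive weights. Lemma 2.1 gives a function $b$ as above with $\nabla b\in Z$ a.e. in $Q$. Apply Lemma 2.2. ∎

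The next lemma produces a gradient that depends on the value of the function itself.

**Lemma 2.4.** *Let $Z$ be finite with $B_r\subset\operatorname{co}Z$. Let $0<\eta<1$ and $\xi\in\mathbb R^N$, and let $\sigma:\mathbb R\to\mathbb R^N$ be uniformly continuous with $|\sigma-\xi|<\eta r/2$. Suppose $\nabla w=(1-\eta)\xi$ on a bounded open set $P$. Then there are arbitrarily small modifications $v$ of $w$ in $P$, and Borel sets $G\subset P$, such that*
$$|G|=(1-\eta)|P|,\qquad\nabla v=\sigma(v)\ \text{ a.e. on }G,\qquad\nabla v\in Z\ \text{ a.e. on }P\setminus G.$$

*Proof.* Put $\eta_k=2^{-k}\eta$ and $\lambda_k=(1-\eta_k)/(1-\eta_{k+1})$. Then $1-\lambda_k\ge\eta_k/2$ and $\prod_{k\ge0}\lambda_k=1-\eta$.

Starting from $v_0=w$ and $P_0=P$, we construct functions $v_k$ and decreasing open sets $P_k$. We require that $\nabla v_k\in Z$ a.e. on $P\setminus P_k$, that $v_k$ be locally affine on $P_k$, and that
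$$|\nabla v_k-(1-\eta_k)\sigma(v_k)|<\eta_kr/2\quad\text{on }P_k.\tag{2.3}$$

Fill almost all of $P_k$ with small disjoint open balls. On a ball with centre $x$, put $\zeta=(1-\eta_{k+1})\sigma(v_k(x))$. By (2.3),
$$\nabla v_k=\lambda_k\zeta+(1-\lambda_k)z\qquad\text{with }|z|<r.$$
Lemma 2.1 gives a modification with gradient $\zeta$ on an open subset of the ball of volume fraction $\lambda_k$, and with gradient in $Z$ a.e. on the rest. This defines $v_{k+1}$ and $P_{k+1}$. If the balls and the modifications are small enough, then (2.3) holds for $k+1$ and $|v_{k+1}-v_k|\le2^{-k-1}\varepsilon$.

The $v_k$ have a common Lipschitz bound and converge uniformly to some $v$. On $G=\bigcap P_k$ their gradients converge to $\sigma(v)$. At a.e. point of $P\setminus G$ their gradients are eventually constant and belong to $Z$. By bounded convergence, these limits equal $\nabla v$ a.e. ∎

## 3. Realizing averages by gradients

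Let $\Gamma\subset\mathbb R\times\mathbb R^N$ and $\Phi:\Gamma\to\mathbb R^d$ be Borel. A *reservoir on $[-R,R]$* is a triple $(Z,r,m)$, with $Z$ finite and $r>0$, such that
$$B_r\subset\operatorname{co}Z,\qquad[-R,R]\times Z\subset\Gamma,\qquad|\Phi|\le m\ \text{ on }[-R,R]\times Z.$$

We first define a null set of exceptional levels. Let $\mathcal W$ be the countable family of products $B\times B'$, where $B'$ is a rational open ball in $\mathbb R^d$, and $B$ is either a rational open ball in $\mathbb R^N$ or $\{0\}$. For $W\in\mathcal W$, put
$$T_W=\{t:\ \text{there is }\xi\text{ with }(t,\xi)\in\Gamma\text{ and }(\xi,\Phi(t,\xi))\in W\}.$$
This projection of a Borel set is Lebesgue measurable. By the Jankov–von Neumann theorem [15], such a $\xi$ can be chosen as a Lebesgue measurable function $\sigma_W(t)$ of $t\in T_W$.

Fix a Borel null set $\mathcal N$ such that, for every $W$, each point of $T_W\setminus\mathcal N$ is a density point of $T_W$. If $\Gamma$ and $\Phi$ do not depend on $t$, take $\mathcal N=\emptyset$. We write $|\nu|$ for the mass of a positive measure $\nu$.

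**Proposition 3.1.** *Let $(Z,r,m)$ be a reservoir on $[-R,R]$. Let $U$ be bounded and open, and let $w$ be Lipschitz with $|w|<R$ on $U$. Let $A\in L^1(U;\mathbb R^d)$, $e\in L^1(U)$ and $M<\infty$.*

*Suppose that for a.e. $x\in U$ there is a positive measure $\nu$, concentrated on $\{\xi:|\xi|\le M,\ (w(x),\xi)\in\Gamma\}$, such that $|\nu|<1$ and*
$$\Big|\nabla w(x)-\int\xi\,d\nu\Big|<r(1-|\nu|),\tag{3.1}$$
$$\int|\Phi(w(x),\xi)-A(x)|\,d\nu(\xi)+(1-|\nu|)(m+|A(x)|)\le e(x).\tag{3.2}$$
*Suppose also that $\nu$ is concentrated at $0$ when $w(x)\in\mathcal N$.*

*Then for every $\varepsilon>0$ there is a modification $v$ of $w$ in $U$, of size $\varepsilon$, such that $(v,\nabla v)\in\Gamma$ a.e. in $U$ and*
$$\int_U|\Phi(v,\nabla v)-A|\le\int_Ue+\varepsilon.$$

No measurability of $\nu$ with respect to $x$ is required.

*Proof.* **Step 1: exceptional levels.** We have $\nabla w=0$ a.e. on $\{w\in\mathcal N\}$. Where also $e\ge m+|A|$, we may take $\nu=0$.

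At a.e. point of the remaining set $X=\{x\in U:w\in\mathcal N,\ e<m+|A|\}$, inequality (3.2) forces $(w,0)\in\Gamma$ and $|\Phi(w,0)-A|\le e$. Thus $w$ itself already satisfies the required estimate on $X$.

Choose a compact set $X'\subset X$ with $\int_{X\setminus X'}(m+|A|)$ as small as we wish. Leave $w$ unchanged on $X'$, replace $U$ by $U\setminus X'$, and replace $e$ by $m+|A|$ on $X\setminus X'$. We may therefore assume that $\nu=0$ whenever $w(x)\in\mathcal N$.

**Step 2: a local construction.** Fix a point $x_0$ at which $w$ is differentiable and the hypothesis holds, and which is a Lebesgue point of $A$ and $e$. Use the notation $t_0,\xi_0,b_0$ of Section 2.

The mean of an integrable map into a finite-dimensional space lies in the convex hull of its values. Applying this to $\xi\mapsto(\xi,|\Phi(t_0,\xi)-A(x_0)|)$, we may suppose that
$$\nu=\sum_{i=1}^k\alpha_i\delta_{\xi_i},\qquad\alpha_i>0,\qquad\alpha_0:=1-\sum_{i=1}^k\alpha_i>0.$$
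The case $k=0$ is allowed. If $k\ge1$, then $t_0\notin\mathcal N$.

Put $\Lambda=M+r+\max_{z\in Z}|z|$. This number does not depend on $x_0$. Constants $C$ below may depend on $x_0$, but not on $\eta$ or $\varrho$.

*Claim.* For all small $\eta$, and then all small $\varrho$, there are a $\Lambda$-Lipschitz function $b$ on $Q$ with $|b-b_0|\le\eta^2/2$, and disjoint measurable sets $G_1,\dots,G_k\subset Q$, such that:

- $\alpha_i|Q|-C\eta\le|G_i|\le\alpha_i|Q|$;
- a.e. on $G_i$, $(t_0+\varrho b,\nabla b)\in\Gamma$ and $|\Phi(t_0+\varrho b,\nabla b)-\Phi(t_0,\xi_i)|\le\eta$;
- $\nabla b\in Z$ a.e. on the rest of $Q$.

We obtain $b$ from $b_0$ by five changes, each of size at most $\eta^2/10$.

*Constant slopes.* By (3.1), for small $\eta$ every slope of $b_0$ has the form
$$\sum_{i=1}^k\alpha_i(1-\eta)\xi_i+\alpha_0z,\qquad|z|<r.$$
Lemma 2.1 gives a function $b_1$ with gradient $(1-\eta)\xi_i$ on disjoint open sets $P_i\subset Q$ of measure $\alpha_i|Q|$. Its gradient lies in $Z$ a.e. on the rest of $Q$.

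*Good levels.* Choose $W_i\in\mathcal W$ containing $(\xi_i,\Phi(t_0,\xi_i))$, of diameter less than $\min\{\eta,\eta r/2\}$. If $\xi_i=0$, take its first factor to be $\{0\}$. Let $I$ be a bounded open interval containing $b_0(Q)+[-1,1]$.

Every $T_{W_i}$ has density one at $t_0$. By Lusin's theorem, there are compact sets $K=K_\varrho\subset I$, with $|I\setminus K|\to0$ as $\varrho\to0$, on which all the maps $t\mapsto\sigma_{W_i}(t_0+\varrho t)$ are defined and continuous.

Define an increasing bi-Lipschitz map $\beta:\mathbb R\to\mathbb R$ and an open set $O$ by
$$\beta^{-1}(t)=t+\frac\Lambda r\int_0^t\mathbf 1_{I\setminus K},\qquad O=\beta^{-1}(I\setminus K).$$
Then $\beta'=(1+\Lambda/r)^{-1}$ on $O$, and $\beta'=1$ a.e. outside $O$. Moreover, $|O|\to0$ and $\|\beta-\mathrm{id}\|_\infty\to0$ as $\varrho\to0$.

On the compact set $\beta^{-1}(K)$ put
$$\sigma_i(t)=\sigma_{W_i}(t_0+\varrho\beta(t)).$$
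Extend $\sigma_i$ affinely on the bounded complementary intervals and by constants on the unbounded ones. It is uniformly continuous, and $|\sigma_i-\xi_i|<\eta r/2$. If $\xi_i=0$, it vanishes identically.

*Variable slopes.* By Fubini's theorem, there is $a\in[0,\eta^2/10]$ with
$$|Q\cap\{b_1+a\in O\}|\le10\eta^{-2}|O||Q|\le\eta,\tag{3.3}$$
where the last inequality holds for small $\varrho$.

Apply Lemma 2.4 to $b_1+a$, with $\sigma=\sigma_i$, in each $P_i$ for which $\xi_i\ne0$. Leave the other $P_i$ untouched. The resulting function $b_2$ satisfies $\nabla b_2=\sigma_i(b_2)$ a.e. on sets $G_i'\subset P_i$ with $|G_i'|\ge(1-\eta)|P_i|$. Its gradient lies in $Z$ a.e. on the rest of $Q$.

We now show that
$$|P_i\cap\{b_2\in O\}|\le C\eta.\tag{3.4}$$
If $\xi_i=0$, this follows from (3.3). Otherwise let $\chi(t)=\int_0^t\mathbf 1_O$. Applying (2.1) to $\chi\circ b_2$ and $\chi\circ(b_1+a)$ in $P_i$ gives
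$$\int_{P_i}\mathbf 1_O(b_2)\nabla b_2=(1-\eta)\,\xi_i\,|P_i\cap\{b_1+a\in O\}|.$$
Consequently
$$|\xi_i|\,|P_i\cap\{b_2\in O\}|\le|\xi_i|\eta+\int_{P_i}|\nabla b_2-\xi_i|\le C\eta,$$
which proves (3.4).

*Slowing down.* Let $b_3=\beta\circ b_2$. On the open set $\operatorname{int}Q\cap\{b_2\in O\}$ we have $|\nabla b_3|<r$ a.e. Apply Lemma 2.3 in this set, and call the result $b$. At a.e. other point of $Q$, we have $b=\beta(b_2)\in K$ and $\nabla b=\nabla b_2$.

Put $G_i=G_i'\setminus\{b_2\in O\}$. Almost everywhere on $G_i$,
$$\nabla b=\sigma_i(b_2)=\sigma_{W_i}(t_0+\varrho b).$$
Together with (3.4) and the choice of $W_i$, this proves the Claim.

**Step 3: covering.** Let $v$ be the patch (2.2). For small $\varrho$ we have $|v|<R$, so $(v,\nabla v)\in\Gamma$ a.e. The Claim and (3.2) give
$$\frac1{|Q_\varrho(x_0)|}\int_{Q_\varrho(x_0)}|\Phi(v,\nabla v)-A|\le e(x_0)+C\eta+o(1)\qquad(\varrho\to0).$$
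Fix $\varepsilon'>0$. Since $e\ge0$, the active set $E$ satisfies
$$\frac1{|Q_\varrho(x_0)|}\int_E(e+\varepsilon')\ge(1-2\eta)^N(e(x_0)+\varepsilon')-o(1).$$
Choosing first $\eta$ and then $\varrho$ small, we obtain arbitrarily small patches with
$$\int_E|\Phi(v,\nabla v)-A|\le\int_E(e+\varepsilon').$$
Apply Lemma 2.2 and sum over the active sets. ∎

## 4. Quantile regularization

Let $u\in W^{1,1}_{\rm loc}(\mathbb R^N)$, and fix Borel representatives of $u$ and $\nabla u$. Let $0\le\rho\in C_c^\infty(B_1)$ have integral one. Put $\rho_x=\rho(\cdot-x)$ and $\Omega_1=\Omega+B_1$. We write $u_\#$ for the push-forward of measures.

Let $\mu$ be a finite positive measure on $\mathbb R$ such that, for some $\theta,R>0$,
$$\mu\ge\theta\mathcal L^1|_{[-R,R]},\qquad u_\#(\mathcal L^N|_{\Omega_1})\ll\mu.$$
By the disintegration theorem,
$$\mathcal L^N|_{\Omega_1}=\int\gamma_t\,d\mu(t),$$
where $(\gamma_t)$ is a Borel family of finite measures concentrated on $\Omega_1\cap\{u=t\}$. Define
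$$\mu_x=\mu+u_\#(\rho_x\mathcal L^N),\qquad q(x,t)=1+\int\rho_x\,d\gamma_t.$$
The mass of $\mu_x$ is $S=1+|\mu|$. For $x\in\Omega$ we have $\mu_x=q(x,\cdot)\mu$.

For $0<s<S$, let
$$w_s(x)=\min\{t:\mu_x((-\infty,t])\ge s\},$$
and let $\hat w_s$ be the truncation of $w_s$ at $\pm R$. The function $s\mapsto w_s(x)$ is nondecreasing. Like any quantile function, it satisfies
$$\int_0^Sg(w_s(x))\,ds=\int g\,d\mu_x\tag{4.1}$$
for every bounded or nonnegative Borel function $g$.

**Lemma 4.1.** *The map $(x,s)\mapsto\hat w_s(x)$ is Lipschitz. For a.e. $(x,s)\in\Omega\times(0,S)$ with $|w_s(x)|<R$,*
$$\nabla\hat w_s(x)=\frac1{q(x,t)}\int\rho_x\nabla u\,d\gamma_t,\qquad t=w_s(x).\tag{4.2}$$

*Proof.* Suppose that $t=\hat w_s(x)<\tau<\hat w_{s'}(x')$. Then $w_s(x)\le t$ and $\tau<w_{s'}(x')$. Hence
$$s'>\mu_{x'}((-\infty,\tau])\ge\mu_{x'}((-\infty,t])+\theta(\tau-t)\ge s-\|\nabla\rho\|_{1}|x-x'|+\theta(\tau-t).$$
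Letting $\tau\uparrow\hat w_{s'}(x')$ gives the Lipschitz bound.

For a.e. $x\in\Omega$, the function $\hat w_s$ is differentiable at $x$ for a.e. $s$. Fix such an $x$. If $s<s'$ are two such parameters and $w_s(x)=w_{s'}(x)$, then the nonnegative function $\hat w_{s'}-\hat w_s$ vanishes at $x$. So the two gradients agree at $x$.

Thus $s\mapsto\nabla\hat w_s(x)$ is a.e. constant on each interval where the monotone function $s\mapsto w_s(x)$ is constant. It follows that $\nabla\hat w_s(x)=k(w_s(x))$ for a.e. $s$, with $k$ bounded and Borel.

Let $\psi\in C^1(\mathbb R)$, with $\psi'$ compactly supported in $(-R,R)$. By (4.1), for all $x'$,
$$\int_0^S\psi(\hat w_s(x'))\,ds=\int\psi\,d\mu+\int\rho_{x'}\,\psi(u)\,dy.$$
Differentiate at $x$, using dominated convergence on the left. Then apply (4.1) on the left and the disintegration on the right. We get
$$\int\psi'(t)k(t)q(x,t)\,d\mu(t)=\int\psi'(t)\Big(\int\rho_x\nabla u\,d\gamma_t\Big)d\mu(t).$$
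Since $\psi'$ is arbitrary, $k(t)q(x,t)=\int\rho_x\nabla u\,d\gamma_t$ for $\mu$-a.e. $t\in(-R,R)$. By (4.1), $w_s(x)$ avoids any given $\mu$-null set for a.e. $s$. This proves (4.2). ∎

## 5. Proof of Theorems 1 and 3

### Step 0: reductions

Replace $\varphi$ by the finite-energy Lipschitz function in the hypothesis. The admissible classes do not change. Let $u\in W^{1,1}_\varphi\cap W^{1,p}(\Omega)$ have finite energy.

In Theorem 3, let $\Omega'\supset\overline\Omega$ be a bounded open set on which $\varphi$ has finite energy.

In Theorem 1, let $\Omega'=\Omega$. If $\operatorname{dom}f$ lies in a hyperplane with normal $n$, then $\partial_n(u-\varphi)=0$ on $\mathbb R^N$. Since $u-\varphi$ has compact support, $u=\varphi$ and there is nothing to prove. Otherwise $\operatorname{co}\operatorname{dom}f$ has an interior point. After subtracting a linear function from $u$ and $\varphi$ and translating $f$, we may take this point to be $0$. Then (H) holds.

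In both cases, put
$$\Gamma=\{(t,\xi):f<\infty\},\qquad\Phi=(\xi,|\xi|^p,f),$$
and let $A=\Phi(u,\nabla u)$ on $\Omega'$ and $A=0$ elsewhere. Then $A\in L^1(\mathbb R^N)$, and by (H) there is a reservoir on every $[-R,R]$. Write
$$\mathcal E(v,X)=\int_X|\Phi(v,\nabla v)-A|,$$
where the integrand is $+\infty$ if $(v,\nabla v)\notin\Gamma$.

It suffices to find $u_h\in\mathrm{Lip}_\varphi$ with $\mathcal E(u_h,\Omega)\to0$ as $h\to0$. Indeed, the energy densities then converge in $L^1$. The gradients converge in $L^1$ and their $L^p$ norms converge, so they converge in $L^p$. Poincaré's inequality gives convergence in $W^{1,p}$.

### Step 1: choice of the quantiles

Let $L>0$ be a Lipschitz constant of $\varphi$, and put $R_0=1+\max_{\partial\Omega}|\varphi|$. Fix a reservoir $(Z_0,r_0,m_0)$ on $[-R_0,R_0]$ with $r_0\le L$.

Fix a smooth probability density $\rho^1$ that is compactly supported in $B_3$ and positive on $\overline B_2$. For small $h$, let $\rho=h^{-N}\rho^1(\cdot/h)$.

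For $a\in\partial\Omega$, we have $|u-\varphi(a)|\le r_0h/2$ on $B_{r_0h/(2L)}(a)\setminus\Omega$. By (D), there is $s_0\in(0,1/4)$, independent of $h$, such that
$$\int_{\{|u-\varphi(a)|\le r_0h/2\}}\rho_x\ge3s_0\qquad(a\in\partial\Omega,\ |x-a|\le h).\tag{5.1}$$

For each small $h<s_0/2$, choose
$$R>\frac2{s_0}\sup_{x\in\Omega_1}\int\rho_x|u|$$
and a reservoir $(Z,r,m)$ on $[-R,R]$. Define
$$\mu=\theta\mathcal L^1|_{[-R,R]}+u_\#\Big[\Big(\theta+\frac{2\|\rho\|_\infty}{r}\,|\nabla u|\,\mathbf 1_{\{|\nabla u|>M\}}\Big)\mathcal L^N|_{\Omega_1}\Big].$$
Take $\theta>0$ so small and $M\ge r$ so large that
$$(1+m)|\mu|\le h.\tag{5.2}$$

We apply Section 4. Since $\mu$ dominates the second term in its definition, for $\mu$-a.e. $t$ and all $x$ we have
$$\int_{\{|\nabla u|>M\}}\rho_x|\nabla u|\,d\gamma_t\le\frac r2,\qquad\text{and hence}\qquad\int_{\{|\nabla u|>M\}}\rho_x\,d\gamma_t\le1.\tag{5.3}$$

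Let $s_0<s<1-s_0$. Both $\{u\le w_s(x)\}$ and $\{u\ge w_s(x)\}$ have $\rho_x$-mass at least $s_0/2$. Therefore, for every $c\in\mathbb R$,
$$|w_s(x)-c|\le\frac2{s_0}\int\rho_x|u-c|.$$
Taking $c=0$ gives $|w_s|<R$ on $\Omega_1$. Taking $c=u(x)$ gives
$$\sup_{s_0<s<1-s_0}\|w_s-u\|_{L^1(\Omega)}\to0\qquad(h\to0).\tag{5.4}$$

Put $J^-=(s_0,2s_0)$ and $J^+=(1-2s_0,1-s_0)$. By (5.1) and (5.2), for every $a\in\partial\Omega$ we have on $\overline B_h(a)$
$$w_s\le\varphi(a)+\tfrac12r_0h\quad(s\in J^-),\qquad w_s\ge\varphi(a)-\tfrac12r_0h\quad(s\in J^+).\tag{5.5}$$

### Step 2: realization

Let $s\in J^-\cup J^+$. In Theorem 3, take $U_s=\Omega$, with $h$ so small that $\Omega+B_{3h}\subset\Omega'$. In Theorem 1, take
$$U_s=\{x\in\Omega:|w_s(x)-\varphi(x)|>3Lh\}.$$
In both cases, if $x\in U_s$ and $t=w_s(x)$, then $\rho_x\gamma_t$ is concentrated on $\Omega'$. In the second case this holds because $|u(y)-\varphi(x)|\le3Lh$ for $y\in B_{3h}(x)\setminus\Omega$.

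For $\mu$-a.e. $t$, the following hold in addition to (5.3):

- $(t,\nabla u(y))\in\Gamma$ and $A(y)=\Phi(t,\nabla u(y))$ for $\gamma_t$-a.e. $y\in\Omega'$;
- if $t\in\mathcal N$, then $\nabla u=0$ $\gamma_t$-a.e., because $\nabla u=0$ a.e. on $u^{-1}(\mathcal N)$.

By (4.1), all these properties hold at $t=w_s(x)$ for a.e. $(x,s)$. For such a pair with $x\in U_s$, write $q=q(x,t)$ and put
$$\nu=\frac1q(\nabla u)_\#\big(\rho_x\mathbf 1_{\{|\nabla u|\le M\}}\gamma_t\big).$$
By (5.3) and (4.2), for a.e. such pair,
$$\frac1q\le1-|\nu|\le\frac2q,\qquad\Big|\nabla w_s(x)-\int\xi\,d\nu\Big|\le\frac r{2q}.$$
Thus, for a.e. $s$, Proposition 3.1 applies to $\hat w_s$ on $U_s$ with
$$e_s(x)=\frac1{q(x,t)}\Big[\int\rho_x(y)|A(y)-A(x)|\,d\gamma_t(y)+2(m+|A(x)|)\Big],\qquad t=w_s(x).$$

Use this formula to define $e_s(x)$ on all of $\Omega\times(0,S)$. In (4.1) the density $q$ cancels, and we obtain
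$$\int_0^S\!\!\int_\Omega e_s\,dx\,ds=\int_\Omega\!\int\rho(y-x)|A(y)-A(x)|\,dy\,dx+2|\mu|\int_\Omega(m+|A|).$$
The right side tends to $0$ with $h$, by continuity of translations in $L^1$ and by (5.2).

Since $|J^\pm|=s_0$ does not depend on $h$, we can choose $s^\pm\in J^\pm$ for which the proposition applies and $\int_\Omega e_{s^\pm}\to0$. Put $w^\pm=\hat w_{s^\pm}$ and $U^\pm=U_{s^\pm}$. We obtain Lipschitz functions $v^\pm$ with
$$|v^\pm-w^\pm|\le\tfrac14r_0h,\qquad\mathcal E(v^\pm,U^\pm)\to0.\tag{5.6}$$
By (5.4), $v^\pm\to u$ in $L^1(\Omega)$. By (5.5),
$$v^-\le\varphi(a)+\tfrac34r_0h,\qquad v^+\ge\varphi(a)-\tfrac34r_0h\qquad\text{on }\overline B_h(a),\quad a\in\partial\Omega.\tag{5.7}$$

### Step 3: boundary values

We construct Lipschitz functions $z^\pm$ that converge to $u$ in measure on $\Omega$ and satisfy $z^-\le\varphi\le z^+$ on $\partial\Omega$. Then
$$u_h=\max\{z^-,\min\{\varphi,z^+\}\}$$
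belongs to $\mathrm{Lip}_\varphi$ and converges to $u$ in measure. We also show that
$$\mathcal E(u_h,\Omega\cap\{u_h\ne\varphi\})\to0.\tag{5.8}$$

*Theorem 1.* Take $z^\pm=v^\pm\pm4Lh$. The boundary inequalities follow from (5.7). Since $w^-\le w^+$ and $r_0\le L$,
$$z^-\le w^--3Lh<w^++3Lh\le z^+.$$
So if $u_h(x)>\varphi(x)$, then $u_h(x)=z^-(x)$ and $x\in U^-$. If $u_h(x)<\varphi(x)$, then $u_h(x)=z^+(x)$ and $x\in U^+$. As $\Phi$ does not depend on $t$, (5.6) gives (5.8).

*Theorem 3.* A vertical shift may now change the energy uncontrollably, so we insert cones instead. For $a\in\partial\Omega$, put
$$g_a(x)=\varphi(a)-\tfrac14r_0h+\max_{z\in Z_0}z\cdot(x-a).$$
The maximum is at least $r_0|x-a|$. By (5.7), $g_a\ge v^-$ on $\partial B_h(a)$. Hence the function equal to $\min\{v^-,g_a\}$ in $B_h(a)$ and to $v^-$ elsewhere is Lipschitz. It is less than $\varphi$ near $a$. By compactness, the minimum $z^-$ of finitely many such functions is less than $\varphi$ on $\partial\Omega$.

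Within $\Omega$, the functions $z^-$ and $v^-$ differ only in
$$\Sigma_h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<h\},$$
and $|\Sigma_h|\to0$. Where they differ, $\nabla z^-\in Z_0$ a.e., and $|z^-|\le R_0$ for small $h$. Therefore
$$\mathcal E(z^-,\Omega)\le\mathcal E(v^-,\Omega)+\int_{\Sigma_h}(m_0+|A|)\to0.$$
Construct $z^+$ symmetrically, taking maxima of $v^+$ and the functions $\varphi(a)+\frac14r_0h+\min_{z\in Z_0}z\cdot(x-a)$. This gives (5.8).

*Conclusion.* In both cases, convergence in measure implies $|\{u_h=\varphi\ne u\}|\to0$. Also $\Phi(\varphi,\nabla\varphi)=A$ a.e. on $\Omega\cap\{u=\varphi\}$. Since $\varphi$ has finite energy,
$$\mathcal E(u_h,\Omega\cap\{u_h=\varphi\})=\int_{\{u_h=\varphi\ne u\}}|\Phi(\varphi,\nabla\varphi)-A|\to0.$$
Together with (5.8), this proves both theorems. ∎

## 6. Proof of Theorem 2

We begin with the last assertion. If $\operatorname{co}\operatorname{dom}f=\mathbb R^N$, every ball lies in the convex hull of a finite subset of $\operatorname{dom}f$. Given $x\in\Omega$ and $\psi\in\mathrm{Lip}_\varphi$, apply Lemma 2.3 to $\psi$ in $\Omega\setminus\{x\}$. This gives a finite-energy competitor with the value $\psi(x)$ at $x$. As this value is arbitrary, $\Omega_*=\Omega$.

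For (a) and (b), assume without loss of generality that $F(\varphi)<\infty$. Put $g=f^{**}$ and $F^{**}(u)=\int_\Omega g(\nabla u)$.

### Proof of (a)

We may suppose that all $F(u_n)$ are finite. By Theorem 1, $u_n=\varphi$ a.e. outside $\Omega_*$, and hence the same holds for $u$. So the integrals of $f(\nabla u_n)$ and $f(\nabla u)$ over $\Omega\setminus\Omega_*$ agree.

For $V\Subset\Omega_*$ and a mollifier $\rho$ of small support, Fatou's lemma and Jensen's inequality give
$$\int_Vg(\nabla u*\rho)\le\liminf_n\int_{\Omega_*}g(\nabla u_n).$$
Shrink the mollifier, apply Fatou's lemma again, and let $V$ exhaust $\Omega_*$. Since $g\le f$, (a) follows.

### Proof of (b)

Let $\mathcal R(u)$ be the infimum of $\liminf F(u_n)$ over all sequences in $\mathrm{Lip}_\varphi$ that converge to $u$ in $L^1$. By a diagonal argument, this infimum is attained and $\mathcal R$ is lower semicontinuous in $L^1$. By (a), it suffices to show that $\mathcal R(u)\le\overline F(u)$ when $\overline F(u)<\infty$. In that case $F^{**}(u)<\infty$.

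Let $C=\operatorname{co}\operatorname{dom}f$, so that $\operatorname{dom}g\subset\overline C$. If $C$ lies in a hyperplane, then $u=\varphi$ and $\Omega_*=\emptyset$, as in Step 0 of Section 5, and we are done.

Otherwise we may assume that $0\in\operatorname{int}C$. Fix a reservoir $(Z,r,m)$ for $\Phi=f$. Recall that on $\operatorname{int}C$ the function $g$ is continuous, and equals the infimum of $\sum\lambda_if(\xi_i)$ over finite convex combinations with the given barycentre.

**Step 1.** We claim that, for $v\in\mathrm{Lip}_\varphi$ with $F^{**}(v)<\infty$,
$$\mathcal R(v)\le F^{**}(v)+\int_{\Omega\cap\{v=\varphi\}}(f-g)(\nabla\varphi).\tag{6.1}$$

Let $U=\{v\ne\varphi\}$ and $w=(1-\theta)v$, where $0<\theta<1$. Almost everywhere in $\Omega$, $\nabla w$ lies in a compact set $K\subset\operatorname{int}C$.

For $\xi\in K$, use a nearly optimal convex combination at $\xi/(1-\alpha)$, with $\alpha>0$ small. This gives a finitely supported measure $\nu$ on $\operatorname{dom}f$ such that
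$$|\nu|=1-\alpha,\qquad\int\zeta\,d\nu(\zeta)=\xi,\qquad\int f\,d\nu+\alpha m<g(\xi)+\theta.$$
For $\xi'$ near $\xi$, the same measure satisfies $|\xi'-\int\zeta\,d\nu|<r\alpha$ and $\int f\,d\nu+\alpha m<g(\xi')+\theta$. By compactness, finitely many measures serve for all of $K$.

Proposition 3.1 therefore applies with $A=0$ and $e=g(\nabla w)+\theta$. By convexity of $g$, it gives a modification $\tilde w$ of $w$ in $U$, of size $\theta$, with
$$\int_Uf(\nabla\tilde w)\le\int_Ug(\nabla v)+O(\theta).$$

Put $\delta=\theta(1+\max_{\overline\Omega}|v|)$, so that $|\tilde w-v|\le\delta$ on $\overline\Omega$. The function
$$v_\theta=\max\{\tilde w-\delta,\min\{\varphi,\tilde w+\delta\}\}$$
equals $\varphi$ on $\overline\Omega\setminus U$, and $|v_\theta-v|\le2\delta$ on $\overline\Omega$. Hence $v_\theta\in\mathrm{Lip}_\varphi$ and
$$F(v_\theta)\le\int_Uf(\nabla\tilde w)+\int_{\Omega\cap\{|v-\varphi|\le2\delta\}}f(\nabla\varphi).$$
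Letting $\theta\to0$ proves (6.1).

**Step 2.** Choose finite-energy functions $\psi_j\in\mathrm{Lip}_\varphi$ with $\Omega_*=\bigcup_{j\ge1}\{\psi_j\ne\varphi\}$. Put $V_k=\bigcup_{j\le k}\{\psi_j\ne\varphi\}$. For $v$ as in Step 1 and $0<\tau<1/2$, consider the convex combination
$$v^\tau=v+\sum_{j=1}^k\tau^j(\psi_j-v).$$

For each $x\in V_k$, the polynomial $\tau\mapsto v^\tau(x)-\varphi(x)$ is not identically zero. By Fubini's theorem, for a.e. $\tau$ we have $v^\tau\ne\varphi$ a.e. in $V_k$. By convexity, $\limsup_{\tau\to0}F^{**}(v^\tau)\le F^{**}(v)$.

Apply (6.1) to $v^\tau$. Let $\tau\to0$ through good values, and then let $k\to\infty$. We obtain
$$\mathcal R(v)\le F^{**}(v)+\int_{\Omega\setminus\Omega_*}(f-g)(\nabla\varphi).\tag{6.2}$$

Theorem 1 applied to $g$, together with the lower semicontinuity of $\mathcal R$, extends (6.2) to $v=u$. In particular $\mathcal R(u)<\infty$, so $u=\varphi$ a.e. outside $\Omega_*$. The right side of (6.2) is then $\overline F(u)$, as required.

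Finally, suppose that $f$ is superlinear. If $\overline F(u)<\infty$, the gradients of the recovery sequence are equi-integrable, so it converges weakly in $W^{1,1}$. If $\overline F(u)=\infty$, then by (a) any sequence in $\varphi+C_c^\infty(\Omega)$ converging to $u$ in $W^{1,1}$ will do. ∎

## 7. The role of the hypotheses

**A finite-energy Lipschitz competitor need not exist.** Let $\Omega=(0,1)^2$ and $\varphi=x_2(1+x_1/2)$ on $\overline\Omega$. Put $f(\xi)=|\xi|^{3/2}$ if $\xi=0$ or $\xi_1=1$, and $f=+\infty$ otherwise. This integrand is lower semicontinuous and superlinear.

In each strip $S_k=\Omega\cap\{2^{-k-1}<x_2<2^{-k}\}$, apply Lemma 2.3 to $\varphi$ with $Z=\{0,(1,0),(1,2^{k+3})\}$. By (2.1), the resulting function $u$ satisfies
$$|S_k\cap\{\nabla u\ne0\}|=\int_{S_k}\partial_1\varphi\le4^{-k}.$$
Hence $u\in W^{1,1}_\varphi$ and $F(u)\le C\sum_k2^{-k/2}<\infty$.

A Lipschitz competitor $v$ of finite energy would satisfy $|\partial_2v|\le M\partial_1v$ for some $M\ge1$. It would be nondecreasing in the direction $(M,-1)$. This gives the contradiction $0=v(1,0)\ge v(0,1/M)=1/M$.

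**The set $\Omega_*$ is needed in Theorem 2.** Let $\varphi=0$. Let $f(\xi)$ equal $0$, $1$ or $+\infty$ according as $\xi_1$ is positive, zero or negative. The only competitor of finite energy is $0$. Thus $\overline F(0)=|\Omega|$, although $f^{**}(0)=0$.

**Condition (H) cannot be replaced by finiteness of $f$.** Compare the one-dimensional example in [12]. Let $\Omega=B_1$ and $\varphi=0$. Put $f(0,\xi)=1$. For $t\ne0$, put $f(t,\xi)=0$ if $2t|\xi|=1$, and $f(t,\xi)=1/|t|$ otherwise. The function $u=\sqrt{1-|x|}$ has zero energy.

If $v\in\mathrm{Lip}_\varphi$ is nonzero and $M$-Lipschitz, then $f(v,\nabla v)=1/|v|$ where $0<|v|<1/(2M)$. Integrating along parallel lines that meet $\{v\ne0\}$ gives $F(v)=\infty$. Hence the Lipschitz infimum is $F(0)=|\Omega|$, while the Sobolev infimum is $0$.

**Some condition on $\Omega$ is needed.** Let $N\ge2$, $\Omega=B_1\setminus\{0\}$, $\varphi=1-|x|$ and $f=|\xi|^{N+1}$. Then $0\in W^{1,1}_\varphi$. By Morrey's inequality, the energy is bounded away from zero on $\mathrm{Lip}_\varphi$.
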